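\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title[Szeg\H{o} type inequalities on the two-sphere]{Sharp Szeg\H{o} type inequalities for Landau levels and spherical harmonics on the two-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Toeplitz determinants on the two-sphere for the spaces of polynomials of bidegree $(a,b)$. These spaces describe $b+1$ filled Landau levels and, when $a=b$, the spherical harmonics of degree at most $a$. The sharp conformally invariant Moser--Trudinger inequality for such determinants was known for the lowest Landau level. We prove it for two Landau levels and arbitrary symbols, and in every bidegree for axially symmetric symbols. For arbitrary bidegrees and symbols we obtain the analogue of Szeg\H{o}'s monotonicity theorem. It gives the inequality with a constant less than twice the expected optimal one, as well as a strong Szeg\H{o} theorem and a Central Limit Theorem for any fixed number of Landau levels and all symbols of finite Dirichlet norm.
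\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $D_n$ be the $n\times n$ Toeplitz determinant of a positive symbol $e^{-\phi}$ on the unit circle, where $\phi$ has mean zero. By the classical theory of Szeg\H{o} \cite{GrS}, the sequence $\log D_n$ is concave and increases to $\sum_{j\geq1}j|\hat\phi(j)|^2$. This gives a sequence of sharp inequalities, the first of which is the Lebedev--Milin inequality \cite{W}. On the two-sphere the first inequality has a well-known counterpart, due to Onofri \cite{On}. Its extension to Toeplitz determinants of \emph{holomorphic} polynomials was conjectured by Fang \cite{F} and proved by Berman \cite{B1}, by a convexity argument which depends on holomorphicity.

Here we address the problem of finding the corresponding inequalities for polynomials in both $z$ and $\bar z$. This includes the spherical harmonics, which are the direct analogues of trigonometric polynomials, and the higher Landau levels. We obtain the sharp inequality for two Landau levels, and for all degrees under axial symmetry, by comparing with a holomorphic determinant of the same total degree. We also show that Szeg\H{o}'s concavity and monotonicity hold on the sphere without restrictions. The proofs rest on trace identities which are valid for every weight.

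\subsection{The general setup}

Write $S^2$ as the quotient of the unit sphere $S^3\subset\C^2$ by the Hopf action. We give $S^2$ the round metric of radius one and denote by $\sigma$ its invariant probability measure. For integers $a,b\geq0$ let $H_{a,b}$ be the space of restrictions to $S^3$ of the polynomials which are homogeneous of degree $a$ in $Z=(Z_1,Z_2)$ and of degree $b$ in $\bar Z$. Its dimension is
\[
N_{a,b}=(a+1)(b+1).
\]
If $u,v\in H_{a,b}$, then $u\bar v$ descends to $S^2$. We will call a real function $\phi$ on $S^2$ \emph{admissible} if $\phi$ and $e^{-\phi}$ are integrable. The \emph{Toeplitz determinant} with symbol $e^{-\phi}$ is then
\[
D_{a,b}(\phi):=\det\Big(\int_{S^2}u_i\bar u_j\,e^{-\phi}d\sigma\Big)_{i,j\leq N_{a,b}}>0,
\]
where $(u_i)$ is a base of $H_{a,b}$ which is orthonormal with respect to $\sigma$. We will mainly use the normalized logarithm
\[
\G_{a,b}(\phi):=\log D_{a,b}(\phi)+N_{a,b}\int_{S^2}\phi\,d\sigma .
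\]
It is unchanged if $\phi$ is rotated or if a constant is added to $\phi$. Complex conjugation shows that $\G_{a,b}=\G_{b,a}$.

The space $H_{a,b}$ also defines a determinantal point process on $S^2$ with $N=N_{a,b}$ particles, whose law is $|\det(u_i(x_j))|^2\sigma^{\otimes N}/N!$. By Heine's formula, $\G_{a,b}$ is the logarithmic moment generating function of its centered linear statistics:
\begin{equation}\label{eq:heine}
\G_{a,b}(\phi)=\log\E\big(e^{-\tilde\phi}\big),\qquad
\tilde\phi:=\sum_{i=1}^{N}\Big(\phi(x_i)-\int\phi\,d\sigma\Big).
\end{equation}
The process is rotation invariant, so $\E(\tilde\phi)=0$. Jensen's inequality therefore gives
\begin{equation}\label{eq:jensen}
\G_{a,b}(\phi)\geq0 .
\end{equation}

\subsection{Landau levels and spherical harmonics}

Suppose that $a\geq b$. The elements of $H_{a,b}$ are then smooth sections of the line bundle of degree $a-b$ over $S^2$, and $H_{a,b}$ is the sum of the first $b+1$ eigenspaces of the magnetic Laplacian on this bundle. In other words, the point process describes free fermions which fill $b+1$ Landau levels in the field of a monopole of charge $a-b$. For $b=0$ it is the spherical ensemble. At the other extreme, $H_{L,L}$ is the space spanned by the spherical harmonics of degree at most $L$, and the process is the harmonic ensemble \cite{BMO}.

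All the spaces of a given total degree $k=a+b$ share the same family of \emph{conformal weights}
\begin{equation}\label{eq:conformal}
\phi=(k+2)\log|gZ|^2+c,\qquad g\in SL(2,\C),\ c\in\R,\ Z\in S^3 .
\end{equation}
These will be the extremals in the inequalities below.

\subsection{Statement of the main results}

The Dirichlet norm will be normalized by
\[
\|d\phi\|^2:=\int_{S^2}|\nabla\phi|^2d\sigma=\frac1{4\pi}\int_{S^2}|\nabla\phi|^2dA .
\]
By the Moser--Trudinger inequality, every real function in the Sobolev space $W^{1,2}(S^2)$ is admissible.

\begin{thm}[sharp Szeg\H{o} type inequality]\label{thm:sharp}
Let $a,b\geq0$ and let $\phi\in W^{1,2}(S^2)$ be real. Assume that one of the following holds:
\begin{enumerate}
\item[(i)] $\min(a,b)\leq1$;
\item[(ii)] $\phi$ is invariant under the rotations about some axis.
\end{enumerate}
Then
\begin{equation}\label{eq:sharp}
\G_{a,b}(\phi)\leq\frac{(a+1)(b+1)}{a+b+2}\cdot\frac12\|d\phi\|^2 ,
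\end{equation}
with equality if and only if $\phi$ is of the form \eqref{eq:conformal} with $k=a+b$.
\end{thm}

For spherical harmonics of degree at most $L$ the right hand side equals $\frac{L+1}{4}\|d\phi\|^2$, and $L=0$ is Onofri's inequality. The theorem will be deduced from the holomorphic case and the following comparison, in which no regularity of the symbol is needed.

\begin{thm}[comparison]\label{thm:comparison}
Let $\phi$ be admissible and assume {\rm(i)} or {\rm(ii)}. Then
\[
D_{a,b}(\phi)^{1/N_{a,b}}\leq D_{a+b,0}(\phi)^{1/N_{a+b,0}} .
\]
\end{thm}

The remaining results hold in every bidegree and require no symmetry. The first is the counterpart on $S^2$ of Szeg\H{o}'s monotonicity theorem. We set $H_{a,b}=0$ and $\G_{a,b}=0$ if $a=-1$ or $b=-1$.

\begin{thm}[monotonicity]\label{thm:monotone}
For any admissible $\phi$, the numbers $\G_{a,b}(\phi)$ are concave and non-decreasing in each of the variables $a,b\geq-1$. The numbers $\G_{a,b}(\phi)/N_{a,b}$ are non-increasing in each of the variables $a,b\geq0$. In particular, if $\phi$ has mean zero, then the Toeplitz determinants of spherical harmonics satisfy
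\[
1\leq D_{0,0}(\phi)\leq D_{1,1}(\phi)\leq D_{2,2}(\phi)\leq\cdots .
\]
\end{thm}

Combined with the case of two Landau levels, this gives a sub-Gaussian estimate for all the processes above.

\begin{cor}\label{cor:general}
Let $a\geq b\geq1$ and let $\phi\in W^{1,2}(S^2)$ be real and non-constant. Then
\begin{equation}\label{eq:general}
\G_{a,b}(\phi)\leq\frac{(a+1)(b+1)}{a+3}\cdot\frac12\|d\phi\|^2 ,
\end{equation}
and for every $\lambda>0$
\[
\mathrm{Prob}\{|\tilde\phi|>\lambda\}\leq2\exp\Big(-\frac{(a+3)\lambda^2}{2(a+1)(b+1)\|d\phi\|^2}\Big).
\]
\end{cor}

We expect \eqref{eq:sharp} to hold without either of the assumptions (i) and (ii), but we do not prove this. In the remaining case our bound is \eqref{eq:general}, whose constant exceeds the expected one by the factor $(a+b+2)/(a+3)<2$. Remark \ref{rem:lens} shows where symmetry is needed in our argument. When the number of Landau levels is fixed and the field is strong, \eqref{eq:general} becomes an equality in the limit, for every $\phi$:

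\begin{thm}[strong Szeg\H{o} theorem for Landau levels]\label{thm:szego}
Fix $b\geq0$ and a real function $\phi\in W^{1,2}(S^2)$. Then, as $a\to\infty$,
\[
\G_{a,b}(\phi)\ \nearrow\ \frac{b+1}{2}\|d\phi\|^2 .
\]
\end{thm}

\begin{cor}[CLT]\label{cor:clt}
Under the same assumptions, $\tilde\phi$ converges in distribution to a centered Gaussian variable of variance $(b+1)\|d\phi\|^2$.
\end{cor}

\subsection{Relations to previous results}

\subsubsection*{Sharp inequalities}

For holomorphic polynomials, bounds with non-optimal constants were obtained by Gillet--Soul\'e \cite{GS} under axial symmetry and by Fang \cite{F} in general. The sharp result is the following theorem of Berman, which we will use.

\begin{thmA}[\cite{B1}]
For $k\geq0$ and real $\phi\in W^{1,2}(S^2)$,
\[
\G_{k,0}(\phi)\leq\frac{k+1}{k+2}\cdot\frac12\|d\phi\|^2,
\]
with equality if and only if $\phi$ is of the form \eqref{eq:conformal}.
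\end{thmA}

Other counterparts on $S^2$ of the higher Szeg\H{o} inequalities are due to Chang--Hang \cite{CH}, who impose the vanishing of moments of $e^{-\phi}$, and to Chang--Gui \cite{CG}, whose inequality corresponds to the second Toeplitz determinant on the circle. The single case $a=b=1$ of \eqref{eq:sharp} can also be obtained, after conformally centering $e^{-\phi}\sigma$, from the solution of the Chang--Yang conjecture by Gui--Moradifam \cite{GM}. That result is not used here.

The trace identity behind case (i) of Theorem \ref{thm:comparison} is the finite dimensional computation underlying the Berger--Shaw theorem on hyponormal operators \cite{BS}. Case (ii) uses the classical Desnanot--Jacobi identity for Hankel determinants.

\subsubsection*{Limit theorems}

For the lowest Landau level the CLT under the assumption of finite Dirichlet norm is due to Rider--Vir\'ag \cite{RV}. We will need it in the following form, which is the genus zero case of the strong Szeg\H{o} theorem in \cite{B2}.

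\begin{thmB}[{\cite[Theorem 1.3]{B2}}]
For real $\phi\in W^{1,2}(S^2)$ we have $\G_{a,0}(\phi)\to\frac12\|d\phi\|^2$ as $a\to\infty$.
\end{thmB}

The planar versions of our processes are the polyanalytic Ginibre ensembles of Haimi--Hedenmalm \cite{HH}. For these, Haimi--Wennman \cite{HW} proved a CLT for smooth test functions by the method of cumulants. Our passage from one Landau level to several needs neither cumulants nor kernel asymptotics. In the different regime $a=b\to\infty$, the asymptotics of the determinants were found by Okikiolu \cite{Ok}.

\subsection{Notation}\label{sub:notation}

Put $k=a+b$. In the coordinate $z=Z_2/Z_1$, the Hilbert space $H_{a,b}$ with the norm of $L^2(e^{-\phi}\sigma)$ is identified with
\[
P_{a,b}:=\operatorname{span}\{z^i\bar z^j:\ 0\leq i\leq a,\ 0\leq j\leq b\}\subset L^2(\C,\nu),
\qquad d\nu:=\frac{e^{-\phi}\,dx\,dy}{\pi(1+|z|^2)^{k+2}} .
\]
Note that $\nu$ depends on $(a,b)$ only through $k$. We denote by $\Delta_{a,b}$ the Gram determinant of the monomials in $P_{a,b}$. A superscript $0$ on a quantity indicates its value for $\phi=0$. Thus
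\[
D_{a,b}(\phi)=\Delta_{a,b}/\Delta^0_{a,b}.
\]
The moments of $\nu^0$ are given by the Beta integral
\begin{equation}\label{eq:beta}
\int_\C|z|^{2j}d\nu^0=\frac{j!\,(k-j)!}{(k+1)!},\qquad0\leq j\leq k .
\end{equation}
Finally, we write $\ell(x):=x-\log(1+x)\geq0$ for $x>-1$.

\section{Toeplitz determinants of bidegree $(a,b)$ (Proofs of the main results)}

The proof of Theorem \ref{thm:comparison} is independent of this section and is postponed to Section \ref{sec:comparison}. We start with an exact formula which expresses both second differences of $\G_{a,b}$ in terms of a single set of numbers.

\begin{prop}\label{prop:koszul}
Let $a,b\geq0$ and let $\phi$ be admissible. There are real numbers $\xi_1,\dots,\xi_{a+b+2}$ with
\[
-1<\xi_i<\frac{a+1}{b+1},\qquad\sum_i\xi_i=0,
\]
such that
\begin{align}
\G_{a,b+1}-2\G_{a,b}+\G_{a,b-1}&=-\sum_i\ell(\xi_i),\label{eq:diff b}\\
\G_{a+1,b}-2\G_{a,b}+\G_{a-1,b}&=-\sum_i\ell\Big(-\frac{b+1}{a+1}\,\xi_i\Big).\label{eq:diff a}
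\end{align}
\end{prop}

\begin{proof}
All spaces are equipped with the norm of $L^2(e^{-\phi}\sigma)$. Let $E=H_{a,b}\oplus H_{a,b}$ and define $\alpha:E\to H_{a,b+1}$ and $\beta:E\to H_{a+1,b}$ by
\[
\alpha(f_1,f_2)=\bar Z_1f_1+\bar Z_2f_2,\qquad\beta(f_1,f_2)=Z_2f_1-Z_1f_2 .
\]
Pointwise on $S^3$ we have $|\alpha f|^2+|\beta f|^2=|f_1|^2+|f_2|^2$. Hence
\begin{equation}\label{eq:partition}
\alpha^*\alpha+\beta^*\beta=I .
\end{equation}
Both maps are surjective, so counting dimensions gives
\[
\ker\alpha=\{(\bar Z_2g,-\bar Z_1g):g\in H_{a,b-1}\},\qquad
\ker\beta=\{(Z_1g,Z_2g):g\in H_{a-1,b}\}.
\]
These are isometric copies of $H_{a,b-1}$ and $H_{a-1,b}$. By \eqref{eq:partition} they are the eigenspaces of $\alpha^*\alpha$ for the eigenvalues $0$ and $1$. The number of remaining eigenvalues $s_i\in(0,1)$ is
\[
2N_{a,b}-N_{a,b-1}-N_{a-1,b}=k+2 .
\]
If $(v_j)$ is an orthonormal base of $H_{a,b}$, then
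\[
\operatorname{Tr}\alpha^*\alpha=\sum_j\big(\|\bar Z_1v_j\|^2+\|\bar Z_2v_j\|^2\big)=N_{a,b}.
\]
It follows that $\sum s_i=N_{a,b}-N_{a-1,b}=b+1$. Thus the mean of the $s_i$ is
\[
\bar s=\frac{b+1}{k+2},
\]
whatever the weight $\phi$.

When $\phi=0$, all the $s_i$ are equal to $\bar s$. Indeed, $\alpha^*\alpha$ then commutes with the unitary action of $SU(2)$ on $E=H_{a,b}\otimes\C^2$. This representation contains the irreducible one of highest weight $k+1$, which has dimension $k+2$. The weights in the two kernels are at most $k-1$. Hence the orthogonal complement of the kernels is irreducible, and Schur's lemma applies.

Now take a base of $E$, independent of $\phi$, which consists of the monomial base of $\ker\alpha\simeq H_{a,b-1}$ and of preimages of the monomials in $H_{a,b+1}$. Its Gram determinant is a constant multiple of $\Delta_{a,b}^2$. It is also equal to $\Delta_{a,b-1}$ times the Gram determinant of the projections of the preimages onto $(\ker\alpha)^\perp$. Applying $\alpha$ multiplies the latter determinant by the product of the non-zero eigenvalues of $\alpha^*\alpha$, and the result is $\Delta_{a,b+1}$. The same reasoning applies to $\beta$. We obtain
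\[
\prod_is_i=c\,\frac{\Delta_{a,b+1}\Delta_{a,b-1}}{\Delta_{a,b}^2},\qquad
\prod_i(1-s_i)=c'\,\frac{\Delta_{a+1,b}\Delta_{a-1,b}}{\Delta_{a,b}^2},
\]
where $c,c'$ do not depend on $\phi$ and an empty Gram determinant equals $1$. Dividing by the same identities for $\phi=0$ gives
\[
\frac{D_{a,b+1}D_{a,b-1}}{D_{a,b}^2}=\prod_i\frac{s_i}{\bar s},\qquad
\frac{D_{a+1,b}D_{a-1,b}}{D_{a,b}^2}=\prod_i\frac{1-s_i}{1-\bar s}.
\]
Put $\xi_i=s_i/\bar s-1$. Then $\sum\xi_i=0$ and $(1-s_i)/(1-\bar s)=1-\frac{b+1}{a+1}\xi_i$. Since $N_{a,b}$ is affine in each index, taking logarithms proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp} (sharp Szeg\H{o} type inequality)}

By Theorem \ref{thm:comparison} and Theorem A,
\[
\frac{\G_{a,b}(\phi)}{N_{a,b}}\leq\frac{\G_{k,0}(\phi)}{k+1}\leq\frac{1}{k+2}\cdot\frac12\|d\phi\|^2 ,
\]
which is \eqref{eq:sharp}. If equality holds, then it holds in Theorem A, and so $\phi$ is of the form \eqref{eq:conformal}.

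Conversely, let $\phi$ be of this form. We may take $c=0$. Then
\[
d\nu=\frac{dx\,dy}{\pi\,(|pz+q|^2+|rz+s|^2)^{k+2}},\qquad ps-qr=1 .
\]
By a change of variables, the map
\[
u(z)\mapsto(rz+s)^a\,\overline{(rz+s)}^{\,b}\,u\Big(\frac{pz+q}{rz+s}\Big)
\]
is an isometry from $(P_{a,b},L^2(\nu^0))$ onto $(P_{a,b},L^2(\nu))$. Its determinant is one, because $SL(2,\C)$ has no non-trivial characters. Hence $D_{a,b}(\phi)=1$ for all $(a,b)$ with $a+b=k$. The first inequality above is therefore an equality, and so is the second by Theorem A.\qed

\begin{rem}
The last paragraph uses neither (i) nor (ii). Hence the constant in \eqref{eq:sharp} cannot be lowered in any bidegree.
\end{rem}

\subsection{Proof of Theorem \ref{thm:monotone} (monotonicity)}

Since $\ell\geq0$, concavity follows from Proposition \ref{prop:koszul}. A concave sequence indexed by $\{-1,0,1,\dots\}$ which is bounded from below is non-decreasing, and \eqref{eq:jensen} provides the lower bound. Concavity and $\G_{a,-1}=0$ also imply that $\G_{a,b}/(b+1)$ is non-increasing in $b$. The same holds with the roles of $a$ and $b$ interchanged.\qed

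\subsection{Proof of Corollary \ref{cor:general}}

By Theorem \ref{thm:monotone} and case (i) of Theorem \ref{thm:sharp},
\[
\G_{a,b}(\phi)\leq\frac{b+1}2\,\G_{a,1}(\phi)\leq\frac v2,\qquad v:=\frac{(a+1)(b+1)}{a+3}\|d\phi\|^2 .
\]
Apply this to $\mp t\phi$ with $t>0$. By \eqref{eq:heine} and Markov's inequality,
\[
\mathrm{Prob}\{\pm\tilde\phi>\lambda\}\leq e^{-t\lambda+t^2v/2}.
\]
The choice $t=\lambda/v$ gives the tail estimate.\qed

\subsection{Proof of Theorem \ref{thm:szego} (strong Szeg\H{o} theorem) and Corollary \ref{cor:clt}}

By Theorem \ref{thm:monotone} and Theorem A, the sequence $a\mapsto\G_{a,b}$ is non-decreasing and
\[
\G_{a,b}\leq(b+1)\G_{a,0}\leq\frac{b+1}2\|d\phi\|^2 .
\]
It therefore has a finite limit $g_b$. We have $g_{-1}=0$, and $g_0=\frac12\|d\phi\|^2$ by Theorem B. So it is enough to show that
\begin{equation}\label{eq:affine}
g_{b+1}-2g_b+g_{b-1}=0\qquad(b\geq0).
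\end{equation}

\emph{Step one: the second difference in $a$ is small.} Fix $b\geq0$ and put
\[
\epsilon_a:=-(\G_{a+1,b}-2\G_{a,b}+\G_{a-1,b})\geq0 .
\]
The increments $\G_{a,b}-\G_{a-1,b}$ tend to zero, so they are equal to $\sum_{j\geq a}\epsilon_j$. Summing over $a\geq0$ gives
\[
\sum_{a\geq0}(a+1)\epsilon_a=g_b<\infty .
\]
Since the harmonic series diverges, $(a+1)^2\epsilon_a\to0$ along some subsequence.

\emph{Step two: transfer to the second difference in $b$.} Let $\xi_i$ be the numbers given by Proposition \ref{prop:koszul} for the pair $(a,b)$. We will use that
\[
x^2/4\leq\ell(x)\leq x^2\qquad\text{for }|x|\leq1/2 .
\]
By \eqref{eq:diff a} and the fact that $\epsilon_a\to0$, all the numbers $\frac{b+1}{a+1}|\xi_i|$ are at most $1/2$ when $a$ is large. For such $a$, \eqref{eq:diff a} gives
\[
\sum_i\xi_i^2\leq4\Big(\frac{a+1}{b+1}\Big)^2\epsilon_a ,
\]
and this tends to zero along the subsequence from Step one. Hence $\sum_i\ell(\xi_i)\to0$ along the same subsequence. Passing to the limit in \eqref{eq:diff b} gives \eqref{eq:affine}, which proves the theorem.

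Applying the theorem to $t\phi$ shows that $\E(e^{-t\tilde\phi})\to\exp\big(t^2(b+1)\|d\phi\|^2/2\big)$ for all real $t$. Convergence of moment generating functions implies convergence in distribution, which proves the corollary.\qed

\section{Comparison with holomorphic determinants}\label{sec:comparison}

In this section we prove Theorem \ref{thm:comparison}. We fix the total degree $k$ and an admissible function $\phi$, and work in $L^2(\C,\nu)$ with the notation of Section \ref{sub:notation}.

\subsection{Two Landau levels}

\begin{prop}\label{prop:two}
For $k\geq1$,
\[
\log D_{k-1,1}(\phi)\leq\frac{2k}{k+1}\log D_{k,0}(\phi).
\]
\end{prop}

\begin{proof}
Let $p_0,\dots,p_k$ be the orthonormal holomorphic polynomials of $\nu$, with $\deg p_j=j$. Let $h_j$ be the squared norm of the corresponding monic polynomial, and let $\Pi_j$ be the orthogonal projection onto $P_{j,0}$. Put
\[
\eta_j:=\log\frac{h_j}{h_j^0},\qquad r_j:=\frac{h_{j+1}}{h_j}.
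\]
Then $\log D_{k,0}=\sum_{j=0}^k\eta_j$, and \eqref{eq:beta} gives $r_j^0=(j+1)/(k-j)$.

\emph{Step one: Hadamard's inequality.} For $0\leq i\leq k-1$ set
\[
e_i:=(1-\Pi_{k-1})(\bar zp_i),\qquad d_i:=\|e_i\|^2>0 .
\]
Pass from the monomial base of $P_{k-1,1}$ to the base $(p_i,\bar zp_i)_{i<k}$ and take a Schur complement. This gives
\begin{equation}\label{eq:hadamard}
\Delta_{k-1,1}=\Big(\prod_{i<k}h_i\Big)^2\det\big(\langle e_i,e_j\rangle\big)\leq\Big(\prod_{i<k}h_i\Big)^2\prod_{i<k}d_i .
\end{equation}

\emph{Step two: the trace identity.} Let $j\leq k-1$. The compressions to $P_{j,0}$ of multiplication by $z$ and by $\bar z$ are adjoint to each other, so they have the same Hilbert--Schmidt norm. Moreover $\|\bar zp_i\|=\|zp_i\|$. Therefore
\[
\sum_{i\leq j}\|(1-\Pi_j)(\bar zp_i)\|^2=\sum_{i\leq j}\|(1-\Pi_j)(zp_i)\|^2=r_j ,
\]
where we used that only the term $i=j$ in the middle sum is non-zero. Since $\Pi_j\leq\Pi_{k-1}$, it follows that
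\begin{equation}\label{eq:partial sums}
d_0+\dots+d_j\leq r_j,\qquad0\leq j\leq k-1 .
\end{equation}

When $\phi=0$, both \eqref{eq:hadamard} and \eqref{eq:partial sums} are equalities. Indeed, $p_i$ is then a multiple of $z^i$, and $\bar zp_i$ has weight $i-1$ under rotations of $\C$. Hence the $e_i$ are mutually orthogonal, and $\Pi_{k-1}(\bar zp_i)=\Pi_j(\bar zp_i)$ for $j\geq i$. In particular, with $r^0_{-1}=0$,
\[
d_i^0=r_i^0-r_{i-1}^0=\frac{k+1}{(k-i)(k-i+1)} .
\]

\emph{Step three: summation by parts.} By the concavity of the logarithm and \eqref{eq:partial sums},
\begin{equation}\label{eq:concave}
\sum_{i\leq j}d_i^0\log\frac{d_i}{d_i^0}\leq r_j^0\log\frac{d_0+\dots+d_j}{r_j^0}\leq r_j^0(\eta_{j+1}-\eta_j).
\end{equation}
Put $c_j=(k-j)(k-j+1)/(k+1)$, so that $c_j=1/d_j^0$ for $j<k$ and $c_k=0$. Multiply \eqref{eq:concave} by the positive number $c_j-c_{j+1}=2(k-j)/(k+1)$ and sum over $0\leq j\leq k-1$. The result is
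\[
\sum_{i<k}\log\frac{d_i}{d_i^0}\leq\frac2{k+1}\sum_{j<k}(j+1)(\eta_{j+1}-\eta_j)=\frac2{k+1}\Big(k\eta_k-\sum_{j<k}\eta_j\Big).
\]
Together with \eqref{eq:hadamard} and its equality case, this gives
\[
\log D_{k-1,1}\leq2\sum_{j<k}\eta_j+\frac2{k+1}\Big(k\eta_k-\sum_{j<k}\eta_j\Big)=\frac{2k}{k+1}\sum_{j=0}^k\eta_j .\qedhere
\]
\end{proof}

\subsection{Axially symmetric symbols}

Under axial symmetry the previous proposition is the first in a chain of inequalities.

\begin{prop}\label{prop:zonal}
Assume that $\phi$ depends only on $|z|$. If $a+b=k$, $b\geq0$ and $a\geq b+2$, then
\[
\frac{\log D_{a-1,b+1}(\phi)}{N_{a-1,b+1}}\leq\frac{\log D_{a,b}(\phi)}{N_{a,b}} .
\]
\end{prop}

We prepare for the proof by introducing Hankel determinants. Put
\[
K:=k+2,\qquad f(x):=x(K-x),\qquad m_j:=\int|z|^{2j}d\nu\quad(0\leq j\leq k).
\]
For integers $n\geq1$ and $n\leq t\leq K-n$ let
\[
M_n(t):=\det(m_{t-n+i+j})_{0\leq i,j<n},
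\]
and let $M_0(t):=1$. The number $M_n(t)$ is the Gram determinant of the functions $z^{t-n}|z|^{2i}$, $0\leq i<n$, so it is positive. We set
\[
y_n(t):=\log\frac{M_n(t)}{M_n^0(t)} .
\]

\begin{lem}\label{lem:wave}
For $n\geq1$ and $n+1\leq t\leq K-n-1$,
\begin{equation}\label{eq:wave}
f(n)\big(y_{n+1}(t)-2y_n(t)+y_{n-1}(t)\big)\leq f(t)\big(y_n(t+1)-2y_n(t)+y_n(t-1)\big).
\end{equation}
\end{lem}

\begin{proof}
The Desnanot--Jacobi identity for the matrix defining $M_{n+1}(t)$ reads
\begin{equation}\label{eq:DJ}
M_n(t-1)M_n(t+1)=M_{n+1}(t)M_{n-1}(t)+M_n(t)^2 .
\end{equation}
We first compute the ratio of the terms when $\phi=0$. Let
\[
F_n(t):=\prod_{i=1}^n(t-i)!\,(K-t-i)! .
\]
Since $(t-n)(K-t-n)=f(t)-f(n)$, we have
\[
\frac{F_n(t-1)F_n(t+1)}{F_n(t)^2}=\frac{f(t)}{f(t)-f(n)},\qquad
\frac{F_{n+1}(t)F_{n-1}(t)}{F_n(t)^2}=\frac1{f(t)-f(n)} .
\]
Now $M_0^0=F_0$, and $M_1^0=F_1/(k+1)!$ by \eqref{eq:beta}. By \eqref{eq:DJ} and induction, $M_n^0(t)=C_nF_n(t)$, where the constants satisfy $C_{n+1}C_{n-1}=f(n)C_n^2$. Consequently
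\[
\theta:=\frac{M^0_{n+1}(t)M^0_{n-1}(t)}{M^0_n(t-1)M^0_n(t+1)}=\frac{f(n)}{f(t)}\in(0,1).
\]

For general $\phi$, divide \eqref{eq:DJ} by $M^0_n(t-1)M^0_n(t+1)$ to get
\[
e^{y_n(t-1)+y_n(t+1)}=\theta\,e^{y_{n+1}(t)+y_{n-1}(t)}+(1-\theta)\,e^{2y_n(t)} .
\]
By the convexity of the exponential function,
\[
y_n(t-1)+y_n(t+1)\geq\theta\big(y_{n+1}(t)+y_{n-1}(t)\big)+2(1-\theta)y_n(t).
\]
Multiplying by $f(t)$ and rearranging gives \eqref{eq:wave}.
\end{proof}

\subsubsection{The proof of Proposition \ref{prop:zonal}}

We first express the Toeplitz determinants in terms of $y$. Let $a\geq b$ with $a+b=k$, and put $B=b+1$. Then $a+1=K-B$ and $N_{a,b}=f(B)$. By symmetry, monomials $z^i\bar z^j$ with different values of $l=i-j$ are orthogonal. The Gram matrix of $P_{a,b}$ thus splits into blocks, with the following determinants:
\[
\begin{array}{ll}
M_B(B+l)&\text{for }0\leq l\leq a-b,\\[2pt]
M_{B+l}(B)&\text{for }-b\leq l<0,\\[2pt]
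M_{a+1-l}(K-B)&\text{for }a-b<l\leq a .
\end{array}
\]
Hence $\log D_{a,b}=\Gamma_B$, where
\begin{equation}\label{eq:Gamma}
\Gamma_B:=\sum_{t=B}^{K-B}y_B(t)+\sum_{n=1}^{B-1}\big(y_n(B)+y_n(K-B)\big).
\end{equation}

Now assume that $a\geq b+2$. We will sum \eqref{eq:wave} over the rectangle
\[
1\leq n\leq B,\qquad B+1\leq t\leq K-B-1 .
\]
Let $Y$ denote the sum of $y_n(t)$ over this rectangle. The second difference of $f$ is $-2$, and $f(0)=0$ and $y_0=0$. Summation by parts in $n$ therefore shows that the sum of the left hand sides is
\[
\sum_{t=B+1}^{K-B-1}\big(f(B)y_{B+1}(t)-f(B+1)y_B(t)\big)-2Y .
\]
Summation by parts in $t$, using $f(K-x)=f(x)$, shows that the sum of the right hand sides is
\[
\sum_{n=1}^B\Big(f(B+1)\big(y_n(B)+y_n(K-B)\big)-f(B)\big(y_n(B+1)+y_n(K-B-1)\big)\Big)-2Y .
\]
The terms $2Y$ cancel. Moving the multiples of $f(B)$ to the left and those of $f(B+1)$ to the right, and comparing with \eqref{eq:Gamma}, we arrive at
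\[
f(B)\,\Gamma_{B+1}\leq f(B+1)\,\Gamma_B .
\]
This is the inequality in the proposition.\qed

\subsection{End of proof of Theorem \ref{thm:comparison}}

Since $D_{a,b}=D_{b,a}$, we may assume that $a\geq b$. There is nothing to prove if $b=0$. The case $b=1$ is Proposition \ref{prop:two}, because $N_{k-1,1}=2k$ and $N_{k,0}=k+1$. In case (ii) we rotate the sphere so that $\phi$ depends only on $|z|$, and apply Proposition \ref{prop:zonal} successively along
\[
(k,0),\ (k-1,1),\ \dots,\ (a,b).
\]
This concludes the proof.\qed

\begin{rem}\label{rem:lens}
Proposition \ref{prop:zonal} is false without symmetry, already for the step from $(3,1)$ to $(2,2)$. There is a rational function $q/p$ of degree three for which the equation $\bar z=q(z)/p(z)$ has ten solutions in $\C$; see \cite{Rh} and \cite{KN}. The curve $wp(z)=q(z)$ in $\mathbb P^1\times\mathbb P^1$ and its image under $(z,w)\mapsto(\bar w,\bar z)$ are irreducible, of bidegrees $(3,1)$ and $(1,3)$. Their intersection number is ten, so their intersection is reduced and consists of the ten points $(z,\bar z)$. Its ideal sheaf $\mathcal I$ has the resolution
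\[
0\to\mathcal O(-2,-2)\to\mathcal O(-1,1)\oplus\mathcal O(1,-1)\to\mathcal I(2,2)\to0,
\]
which gives $H^0(\mathcal I(2,2))=0$. Thus the sum of the Dirac masses at the ten points has $\Delta_{3,1}=0$ and $\Delta_{2,2}>0$. Approximating this measure by smooth positive densities on $S^2$ gives symbols with $D_{2,2}^{1/9}>D_{3,1}^{1/8}$.

This does not contradict \eqref{eq:sharp}, or the comparison with $D_{k,0}$, for general symbols. It does show that they cannot be proved by passing monotonically through the intermediate bidegrees.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BMO} C. Beltr\'an, J. Marzo and J. Ortega-Cerd\`a, \emph{Energy and discrepancy of rotationally invariant determinantal point processes in high dimensional spheres}, J. Complexity 37 (2016).

\bibitem{BS} C. A. Berger and B. I. Shaw, \emph{Selfcommutators of multicyclic hyponormal operators are always trace class}, Bull. Amer. Math. Soc. 79 (1973).

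\bibitem{B1} R. J. Berman, \emph{Sharp inequalities for determinants of Toeplitz operators and $\bar\partial$-Laplacians on line bundles}, arXiv:0905.4263.

\bibitem{B2} R. J. Berman, \emph{Sharp asymptotics for Toeplitz determinants and convergence towards the Gaussian free field on Riemann surfaces}, Int. Math. Res. Not. (2012).

\bibitem{CG} S.-Y. A. Chang and C. Gui, \emph{A sharp inequality on the exponentiation of functions on the sphere}, Comm. Pure Appl. Math. 76 (2023), arXiv:2109.13385.

\bibitem{CH} S.-Y. A. Chang and F. Hang, \emph{Improved Moser--Trudinger--Onofri inequality under constraints}, Comm. Pure Appl. Math. 75 (2022), arXiv:1909.00431.

\bibitem{F} H. Fang, \emph{On a multi-particle Moser--Trudinger inequality}, Comm. Anal. Geom. 12 (2004), arXiv:math/0401210.

\bibitem{GS} H. Gillet and C. Soul\'e, \emph{Upper bounds for regularized determinants}, Comm. Math. Phys. 199 (1998).

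\bibitem{GrS} U. Grenander and G. Szeg\H{o}, \emph{Toeplitz forms and their applications}, University of California Press, 1958.

\bibitem{GM} C. Gui and A. Moradifam, \emph{The sphere covering inequality and its applications}, Invent. Math. 214 (2018).

\bibitem{HH} A. Haimi and H. Hedenmalm, \emph{The polyanalytic Ginibre ensembles}, J. Stat. Phys. 153 (2013).

\bibitem{HW} A. Haimi and A. Wennman, \emph{A central limit theorem for fluctuations in polyanalytic Ginibre ensembles}, Int. Math. Res. Not. (2019).

\bibitem{KN} D. Khavinson and G. Neumann, \emph{On the number of zeros of certain rational harmonic functions}, Proc. Amer. Math. Soc. 134 (2006).

\bibitem{Ok} K. Okikiolu, \emph{The analogue of the strong Szeg\H{o} limit theorem on the 2- and 3-dimensional spheres}, J. Amer. Math. Soc. 9 (1996).

\bibitem{On} E. Onofri, \emph{On the positivity of the effective action in a theory of random surfaces}, Comm. Math. Phys. 86 (1982).

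\bibitem{Rh} S. H. Rhie, \emph{$n$-point gravitational lenses with $5(n-1)$ images}, arXiv:astro-ph/0305166.

\bibitem{RV} B. Rider and B. Vir\'ag, \emph{Complex determinantal processes and $H^1$ noise}, Electron. J. Probab. 12 (2007).

\bibitem{W} H. Widom, \emph{On an inequality of Osgood, Phillips and Sarnak}, Proc. Amer. Math. Soc. 102 (1988).

\end{thebibliography}

\end{document}
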